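# Gradient Flows of Stochastic Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a first-order calculus on the adapted Wasserstein space of filtered processes, in discrete and continuous time. We characterize absolutely continuous curves by a continuity equation and prove its superposition principle. We then show that, in continuous time, every real-valued, lower semicontinuous, geodesically convex functional is convex along all bicausal couplings, so that its gradient flow runs on the initial filtered space. As a further application of this viewpoint, we prove a Jordan–Kinderlehrer–Otto theorem on Wiener space: minimizing movements of the relative entropy converge to the solution of a backward stochastic equation that rotates the driving Brownian motion.

## 1 Introduction

This paper carries the theory of continuity equations and gradient flows of Jordan, Kinderlehrer and Otto [15] and Ambrosio, Gigli and Savaré [3] over to filtered processes with the adapted Wasserstein distance.

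Three facts underlie the classical theory. Absolutely continuous curves of measures are the solutions of the continuity equation. Geodesically convex functionals generate contractive flows. The minimizing movements of the entropy converge to the heat flow.

For stochastic processes, the appropriate distance takes the flow of information into account; see Bartl, Beiglböck and Pammer [6] and, in continuous time, [7]. Acciaio, Kršek, Pammer and Rodrigues [2] represented absolutely continuous curves of discrete-time processes on a common filtered space, and proposed to build a notion of gradient and a theory of gradient flows on this basis. Several parts of this picture have appeared since. Pinzi and Savaré [19] proved a superposition principle for laws of random measures, which corresponds to two periods. Beiglböck, Pammer and Schrott [8] introduced an adapted Lions lift for finitely many periods, and Vauthier [23] studied variational analysis on iterated Wasserstein spaces. The Gaussian geometry is described in [1]. Sauldubois and Zhang [20] derived a two-period gradient flow formally and analysed the resulting dynamics. We prove adapted versions of all three classical facts, and each of them covers continuous time.

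Our first main result is a superposition principle. We formulate a continuity equation whose test functions are smooth versions of the adapted functions of Hoover and Keisler [12], and show that every solution is realized by particles on one filtered space that move with the prescribed velocity. Consequently, the particles in the representation of [2] follow a unique velocity field, and this field is a limit of gradients. As in [3, 4], we reduce the problem to a Euclidean one. We do so by sampling scenario trees, with errors that do not depend on the number of periods.

The second result is a rigidity theorem. Cavagnari, Savaré and Sodini [10] showed that continuous geodesically convex functionals of measures, in dimension at least two, are convex along all couplings; see also Parker [18]. For measures, continuity cannot be dropped. For processes in continuous time, we show that it can. The gradient flow of every real-valued, lower semicontinuous, geodesically convex functional is therefore a Hilbert space flow, and it needs no additional randomness.

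The third result concerns the relative entropy with respect to Wiener measure, which is not geodesically convex. We prove that its minimizing movements converge, identify the limit, and obtain the sharp rate of convergence to Brownian motion. This holds in every dimension and for every initial law of finite entropy. In dimension one, we also treat nonlinear, path-dependent potentials. Gradient flows for stochastic control, in other geometries, are studied in [5, 22]. Here the coupling of the driving noises is optimized at every step, and this makes the limit nonlinear even without a potential.

We work with the quadratic cost throughout. Two questions are left open: potentials in dimension at least two, and rigidity for functionals that take the value $+\infty$.

Section 2 fixes the notation. Section 3 treats the continuity equation, Section 4 convex functionals, and Section 5 the entropy. The two longer proofs are given in Sections 6 and 7, and auxiliary results in Appendix A.

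## 2 Preliminaries and notation

The time set is either $I=\{1,\dots,T\}$ with counting measure (*discrete time*) or $I=[0,1]$ with Lebesgue measure (*continuous time*). The path space is $\mathcal X=L^2(I;\mathbb R^d)$, with inner product $x\cdot y$ and norm $|x|$. Curves are parametrized by $u$. We write $AC^2$ for the absolutely continuous curves in a metric space whose metric derivative $|\cdot'|$ is square-integrable. We use two classical results.

**Lemma 2.1** ([3, Theorem 8.2.1]). *Let $(\rho^u)_{u\in[0,1]}$ be a weakly continuous curve of probability measures on a Euclidean space. Suppose that $\partial_u\rho+\operatorname{div}(b\rho)=0$, with $b$ Borel and $\iint|b|^2\,d\rho^u du<\infty$. Then there is a random absolutely continuous curve $z$ with $z^u\sim\rho^u$ for all $u$ and $\partial_uz^u=b(u,z^u)$ a.e.*

**Lemma 2.2** ([9], [3, Theorem 4.0.4]). *Let $\varphi$ be lower semicontinuous and $\lambda$-convex on a Hilbert space, and let $\varphi(y^0)<\infty$. There is a unique $y\in H^1_{\rm loc}([0,\infty))$ starting from $y^0$ with $-\partial_uy\in\partial\varphi(y)$ a.e. It satisfies $\partial_u\varphi(y)=-\|\partial_uy\|^2$ a.e., and it is the locally uniform limit of the implicit Euler scheme. The distance between two solutions is at most $e^{-\lambda u}$ times its initial value.*

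### 2.1 Filtered processes

A *filtered space* $\Omega$ is a standard Borel probability space with a complete filtration $(\mathcal F_t)_{t\in I}$, right-continuous in continuous time. We put $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$ and $\mathbb E_*=\mathbb E$. The inner product and norm of $L^2(\Omega;\mathcal X)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The closed subspace $L^2_{\rm ad}(\Omega)$ consists of those $X$ for which $X\mathbf 1_{[0,t]}$ is $\mathcal F_t$-measurable for every $t$. The orthogonal projection onto it is $(\Pi Z)_t=\mathbb E_tZ_t$.

**Definition 2.3.** A *filtered process* is a pair $\mathbb X=(\Omega,X)$ with $X\in L^2_{\rm ad}(\Omega)$. A filtered space $\Omega'$ is an *extension* of $\Omega$ if there is a measure-preserving map $\pi:\Omega'\to\Omega$ with $\mathbb E'_t[\xi\circ\pi]=(\mathbb E_t\xi)\circ\pi$ for all integrable $\xi$ and all $t$. We identify $\xi$ with $\xi\circ\pi$, and set
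$$\mathcal{AW}_2(\mathbb X,\mathbb Y)=\inf\|X-Y\|,$$
where the infimum runs over all common extensions of the two spaces.

A coupling is bicausal precisely when the product space, with the product filtration, extends both factors. Thus $\mathcal{AW}_2$ is the distance of [2, 6] in discrete time. In continuous time it is the strict adapted distance of [7], for the $L^2$ cost.

By Lemmas A.1 and A.2, the infimum is attained and the triangle inequality holds. We write $X\sim Y$ if the distance vanishes, and $\mathrm{FP}_2$ for the quotient metric space. A functional on $\mathrm{FP}_2$ is also regarded as a function on each $L^2_{\rm ad}(\Omega)$.

The next lemma is the representation of [2] in the form that we need. Its proof, by discretization and gluing as in [2, 17], is in Appendix A.

**Lemma 2.4.** *Every $\mathbb X^\bullet\in AC^2(\mathrm{FP}_2)$ has a* minimal representation*: a filtered space $\Omega$ and $Y\in H^1([0,1];L^2_{\rm ad}(\Omega))$ with $Y^u\sim X^u$ for all $u$ and $\|\partial_uY^u\|=|\mathbb X'|(u)$ a.e.*

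In particular, the geodesics are exactly the segments $(1-u)X+uY$ with $\|X-Y\|=\mathcal{AW}_2(\mathbb X,\mathbb Y)$.

### 2.2 Adapted functions and velocity fields

We consider rules $f$ that assign a real random variable $f(Z)$ to every $Z\in L^2(\Omega;\mathcal X)$, on every filtered space. Let $\mathcal S$ be the smallest class of rules such that:

- $\varphi(Z\cdot h)\in\mathcal S$ for $\varphi\in C_b^\infty(\mathbb R)$ and $h\in\mathcal X$;
- $\varphi(f_1,\dots,f_n)\in\mathcal S$ for smooth $\varphi$ and $f_1,\dots,f_n\in\mathcal S$;
- $\mathbb E_tf\in\mathcal S$ for $f\in\mathcal S$ and $t\in I\cup\{*\}$.

Each $f\in\mathcal S$ commutes with extensions, is bounded, and is Lipschitz from $L^2$ to $L^2$. The constants do not depend on $\Omega$.

A *smooth field* is a finite sum $w(u,Z)=\sum_i\chi_i(u)f_i(Z)h_i$ with $\chi_i\in C^1[0,1]$, $f_i\in\mathcal S$ and $h_i\in\mathcal X$. For $f,g\in\mathcal S$, there is a smooth field $w_{f,g}$, independent of $u$, such that
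$$\mathbb E\big[g(Z)\,\partial_\varepsilon f(Z+\varepsilon V)|_{\varepsilon=0}\big]=\langle w_{f,g}(Z),V\rangle .$$
This follows by induction on $f$, from the chain rule and the symmetry of $\mathbb E_t$. Hence every *cylinder functional* $F(\mathbb X)=\mathbb Ef(X)$ is $C^1$ on $L^2_{\rm ad}(\Omega)$, with gradient $\nabla F(X)=\Pi w_{f,1}(X)$.

**Definition 2.5.** A curve $\mathbb X^u=(\Omega^u,X^u)$, $u\in[0,1]$, is *weakly continuous* if $u\mapsto F(\mathbb X^u)$ is continuous for every cylinder functional $F$. A *velocity field* along it is a family $v_u\in L^2_{\rm ad}(\Omega^u)$ for which there are smooth fields $w_j$ such that the functions $u\mapsto\|v_u-w_j(u,X^u)\|$ tend to zero in $L^2(0,1)$.

Velocity fields form a Hilbert space with squared norm $\int_0^1\|v_u\|^2du$. They do not depend on the representatives: if $Y^u\sim X^u$, then $w_j(u,Y^u)$ converges as well, and we call the limit $v_u(Y^u)$.

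The families $\chi(u)\nabla F(X^u)$ are velocity fields. Indeed, $\Pi(fh)$ is the bounded limit of $\sum_i(\mathbb E_{t_i}f)\,h\mathbf 1_{(t_{i-1},t_i]}$ along refining partitions. We denote their closed linear span by $\mathrm{Tan}(\mathbb X^\bullet)$.

## 3 The continuity equation in $\mathrm{FP}_2$

**Definition 3.1.** A weakly continuous curve $\mathbb X^\bullet$ and a velocity field $v$ solve the *continuity equation* if, for all cylinder functionals $F$ and all $a<b$,
$$F(\mathbb X^b)-F(\mathbb X^a)=\int_a^b\langle\nabla F(X^u),v_u\rangle\,du. \tag{3.1}$$

For $T=1$, this is the usual continuity equation. Passing from particles to (3.1) is easy.

**Proposition 3.2.** *Let $Y\in H^1([0,1];L^2_{\rm ad}(\Omega))$. Then $\mathbb Y^\bullet$ and the orthogonal projection of $\partial_uY$ onto $\mathrm{Tan}(\mathbb Y^\bullet)$ solve (3.1).*

*Proof.* The chain rule gives $\partial_uF(Y^u)=\langle\nabla F(Y^u),\partial_uY^u\rangle$. The projection does not change the integral of the right-hand side against any $\chi(u)$. ∎

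The converse is harder. Equation (3.1) provides no coupling of the spaces $\Omega^u$, and in continuous time there is no last period from which to argue by induction. We proceed as follows.

1. We replace each $X^u$ by a random scenario tree, which is a point of a Euclidean space.
2. The laws of these trees solve a Euclidean continuity equation, so Lemma 2.1 provides a moving tree.
3. Following one random leaf couples the spaces $\Omega^u$, and this coupling is almost multicausal.
4. We pass to the limit and identify the velocity.

**Theorem 3.3.** *Let $(\mathbb X^\bullet,v)$ solve the continuity equation, in discrete or continuous time. Then there are a filtered space $\Omega$ and $Y\in H^1([0,1];L^2_{\rm ad}(\Omega))$ such that*
$$Y^u\sim X^u\ \text{ for all }u,\qquad \partial_uY^u=v_u(Y^u)\ \text{ for a.e. }u.$$
*In particular, $\mathbb X^\bullet\in AC^2(\mathrm{FP}_2)$ and $|\mathbb X'|(u)\le\|v_u\|$ a.e.*

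The proof is given in Section 6.

**Corollary 3.4.** *A curve belongs to $AC^2(\mathrm{FP}_2)$ if and only if it solves the continuity equation for some velocity field. In that case, exactly one solution $v$ lies in $\mathrm{Tan}(\mathbb X^\bullet)$. It satisfies $\|v_u\|=|\mathbb X'|(u)$ a.e., and every minimal representation solves $\partial_uY^u=v_u(Y^u)$. Moreover,*
$$\mathcal{AW}_2^2(\mathbb X^0,\mathbb X^1)=\min\Big\{\int_0^1\|v_u\|^2du\ \Big|\ (\mathbb X^\bullet,v)\text{ solves (3.1) and joins }\mathbb X^0\text{ to }\mathbb X^1\Big\}.$$

*Proof.* Let $Y$ be a minimal representation and $v$ the projection of $\partial_uY$. By Proposition 3.2 and Theorem 3.3,
$$\int_0^1\|\partial_uY^u\|^2du=\int_0^1|\mathbb X'|^2du\le\int_0^1\|v_u\|^2du.$$
Hence $\partial_uY=v$. Two solutions along the same curve differ by a field orthogonal to $\mathrm{Tan}(\mathbb X^\bullet)$, which gives uniqueness. The remaining assertions follow from Theorem 3.3 and the existence of geodesics. ∎

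## 4 Gradient flows of convex functionals

A functional $\Phi:\mathrm{FP}_2\to(-\infty,\infty]$ is *$\lambda$-convex along the segment* from $X$ to $Y$, both in the same $L^2_{\rm ad}(\Omega)$, if
$$\Phi((1-u)X+uY)\le(1-u)\Phi(X)+u\Phi(Y)-\tfrac\lambda2u(1-u)\|X-Y\|^2,\qquad u\in[0,1].$$
It is *geodesically $\lambda$-convex* if this holds along at least one geodesic between any two points. Following [10], it is *totally $\lambda$-convex* if this holds along all segments.

**Theorem 4.1.** *Let $\Phi:\mathrm{FP}_2\to\mathbb R$ be geodesically $\lambda$-convex. Assume that either*

*(i) time is continuous and $\Phi$ is lower semicontinuous; or*

*(ii) time is discrete, $d\ge2$, and $\Phi$ is continuous.*

*Then $\Phi$ is totally $\lambda$-convex and continuous.*

**Remark 4.2.** Part (ii) is proved by the method of [10]. Part (i) has no counterpart for measures. For $m<1$ close to one, the functional $-\int\rho^m$, where $\rho$ is the density of the absolutely continuous part, is finite, lower semicontinuous and geodesically convex on $\mathcal P_2(\mathbb R^d)$. It is not continuous. What continuous time adds is a supply of instants at which a given process receives no information.

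*Proof.* Subtracting $\frac\lambda2\|X\|^2$, we may take $\lambda=0$. Fix $X,Y\in L^2_{\rm ad}(\Omega)$ and put $V=Y-X$ and $X_u=X+uV$.

We start with a criterion for uniqueness of geodesics. Consider any common extension of two copies of $\Omega$, and mark the second copy by primes. Then
$$\|X-Y'\|^2-\|X-Y\|^2=\|X-X'\|^2-2\langle X-X',V'\rangle .$$
Suppose that, for some $\theta<1$ and all such extensions,
$$2\langle X-X',V'\rangle\le\theta\|X-X'\|^2. \tag{4.1}$$
Then the segment is a geodesic, and every optimal extension has $X=X'$. By gluing, every optimal coupling of $\mathbb X$ and $\mathbb Y$ arises from such an extension. So the segment is the only geodesic between its endpoints, and $\Phi$ is convex along it.

**Step 1: Labels.** Assume (i). Choose an orthonormal basis $(h_i)$ of $\mathcal X$ such that each $h_i$ vanishes near $t=1$. Put $x_i=X\cdot h_i$ and $v_i=V\cdot h_i$. Let $R_i\subset\mathbb R^2$ be the rectangle with opposite corners $(0,0)$ and $(x_i,v_i)$. The variable
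$$\ell=(x_i,v_i,\mathbf 1_{R_i})_{i\in\mathbb N}\in\ell^2\big(\mathbb R\times\mathbb R\times L^2(\mathbb R^2)\big)$$
is square-integrable, since $R_i$ has area $|x_iv_i|$.

The area of $R_i\triangle R_i'$ is at least $\min(|v_i|,|v_i'|)\,|x_i-x_i'|$. Therefore
$$|v_i'|\,|x_i-x_i'|\le\operatorname{area}(R_i\triangle R_i')+|v_i-v_i'|\,|x_i-x_i'|,$$
and summing gives $|(X-X')\cdot V'|\le|\ell-\ell'|^2$. Also, $\langle V-V',V'\rangle=-\frac12\|V-V'\|^2$.

Expand each $\mathbf 1_{R_i}$ in an orthonormal basis, and split all coordinates of $\ell$ into positive and negative parts. We obtain variables $\ell_j\ge0$ with $\sum_j\mathbb E\ell_j^2<\infty$, each $\mathcal F_t$-measurable for some $t<1$, such that
$$|\langle X_u-X_u',V'\rangle|\le4\sum_j\mathbb E|\ell_j-\ell_j'|^2,\qquad u\in[0,1]. \tag{4.2}$$

**Step 2: Storing the labels.** The map $t\mapsto(\mathbb E_tX,\mathbb E_tV)$ is $L^2$-continuous outside a countable set. Choose continuity points $0<t_1<t_2<\dots<1$ such that $\ell_j$ is $\mathcal F_{t_j}$-measurable. Extend $\Omega$ by independent symmetric signs $\xi_j$, with $\xi_j$ revealed at time $t_j$. Define the adapted process
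$$L=\sum_j\ell_j\xi_jg_j,$$
where $g_j\in\mathcal X$ is a unit vector supported in $(t_j,t_{j+1})$.

Consider a common extension of two copies of this space. For $t<t_j$ we have $\mathbb E_t[\ell'_j\xi'_j]=0$, so
$$\mathbb E[\ell_j'\xi_j'\,X\cdot g_j]=\mathbb E\big[\ell_j'\xi_j'\,(\mathbb E_{t_j}X-\mathbb E_tX)\cdot g_j\big].$$
The right-hand side tends to zero as $t\uparrow t_j$. The same argument shows that $L$ and $L'$ are orthogonal to each of $X,V,X',V'$. Since $\ell_j\ge0$, we also have $\|L-L'\|^2\ge\sum_j\mathbb E|\ell_j-\ell_j'|^2$.

**Step 3: Convexity.** The segment from $X$ to $X+L$ satisfies (4.1) with $\theta=0$. Hence
$$\Phi(X+\varepsilon L)\le(1-\varepsilon)\Phi(X)+\varepsilon\Phi(X+L),\qquad \varepsilon\in(0,1),$$
and likewise for $Y$. Put $Z_u=X_u+\varepsilon L$. By (4.2) and orthogonality,
$$|\langle Z_u-Z_u',V'\rangle|\le4\|L-L'\|^2\le4\varepsilon^{-2}\|Z_u-Z_u'\|^2 .$$
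So the segment from $Z_u$ to $Z_{u+h}$ satisfies (4.1) whenever $0<h<\varepsilon^2/8$. The real-valued function $u\mapsto\Phi(Z_u)$ is thus locally convex on $[0,1]$, hence convex. By lower semicontinuity,
$$\Phi(X_u)\le\liminf_{\varepsilon\to0}\Phi(Z_u)\le(1-u)\Phi(X)+u\Phi(Y).$$

A finite, lower semicontinuous, convex function on a Hilbert space is continuous. By gluing, a convergent sequence in $\mathrm{FP}_2$ can be realized as a convergent sequence in one $L^2_{\rm ad}(\Omega)$. Hence $\Phi$ is continuous.

**Step 4: Discrete time.** Assume (ii). By continuity, we may suppose that $(X,Y)$ takes finitely many values. Add to $Y_T$ small generic vectors that depend on the value of $(X,Y)$. Since $d\ge2$, we can arrange that $y-y'$ is not a multiple of $x-x'$ whenever $(x,y)$ and $(x',y')$ are values with $x\ne x'$.

Distinct trajectories $(1-u)x+uy$ then do not meet for $u\in(0,1)$. On compact subintervals, this gives $|(X_u-X_u')\cdot V'|\le C|X_u-X_u'|^2$. Short subsegments therefore satisfy (4.1), and we conclude by continuity. ∎

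Abstract existence results for gradient flows under lower curvature bounds go back to [21]. Total convexity gives an explicit description, as it does for measures in [10].

**Theorem 4.3.** *Let $\Phi$ be lower semicontinuous and totally $\lambda$-convex, for instance as in Theorem 4.1. Let $\mathbb X^0=(\Omega,X^0)$ satisfy $\Phi(\mathbb X^0)<\infty$, and let $X^u$ be the gradient flow of $\Phi$ in the Hilbert space $L^2_{\rm ad}(\Omega)$. Then $\mathbb X^u=(\Omega,X^u)$ is the unique locally absolutely continuous curve starting from $\mathbb X^0$ such that, for all $\mathbb Z\in\mathrm{FP}_2$ and a.e. $u$,*
$$\tfrac12\partial_u\mathcal{AW}_2^2(\mathbb X^u,\mathbb Z)+\tfrac\lambda2\mathcal{AW}_2^2(\mathbb X^u,\mathbb Z)\le\Phi(\mathbb Z)-\Phi(\mathbb X^u). \tag{4.3}$$
*The distance between two such flows is at most $e^{-\lambda u}$ times its initial value. Moreover, $X^\bullet$ is a minimal representation, so $\partial_uX^u\in-\partial\Phi(X^u)$ is the velocity field of Corollary 3.4.*

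*Proof.* Let $Z$ be adapted on an extension of $\Omega$, and let $\bar Z\in L^2_{\rm ad}(\Omega)$ be its conditional expectation given $\Omega$. Glue conditionally independent copies of the extension over $\Omega$. The averages of the copies of $Z$ converge to $\bar Z$. Hence $\Phi-\frac\lambda2\|\cdot\|^2$ is no larger at $\bar Z$ than at $Z$. It follows that a subgradient $\xi$ of $\Phi$ at $X$, computed on $\Omega$, satisfies
$$\Phi(Z)\ge\Phi(X)+\langle\xi,Z-X\rangle+\tfrac\lambda2\|Z-X\|^2 \tag{4.4}$$
on every extension.

Fix $u$, and couple $Z$ optimally with $X^u$ on an extension of $\Omega$. Then $\mathcal{AW}_2(\mathbb X^r,\mathbb Z)\le\|X^r-Z\|$, with equality at $r=u$. For a.e. $u$, the first term in (4.3) therefore equals $\langle\partial_uX^u,X^u-Z\rangle$, and (4.4) gives (4.3). Uniqueness and contraction follow from (4.3) by [3, Corollary 4.3.3].

Finally, apply (4.4) with $\mathbb Z=\mathbb X^{u+h}$, optimally coupled, and let $h\downarrow0$. This yields
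$$\|\partial_uX^u\|^2=-\partial_u\Phi(X^u)\le\|\partial_uX^u\|\,|\mathbb X'|(u),$$
which proves minimality. ∎

## 5 Application: A Jordan–Kinderlehrer–Otto-type result

From now on, except in Section 6 and the appendix, time is continuous. We set
$$\mathcal H(\mathbb X)=\tfrac12\|b\|^2\quad\text{if }X_t=W_t+\int_0^tb_r\,dr,$$
where $W$ is a standard Brownian motion of the filtration and $b\in L^2_{\rm ad}$. Otherwise, $\mathcal H(\mathbb X)=\infty$.

This is well defined on $\mathrm{FP}_2$. Indeed, suppose that $X$ lives on $\Omega$ and has such a decomposition on an extension. Conditioning on $\Omega$ gives a second semimartingale decomposition, so by uniqueness $W$ and $b$ live on $\Omega$.

Let $\mathbb W$ be Wiener measure. For a law $\mu$ on continuous paths, let $\Omega_\mu$ be the canonical space with its augmented natural filtration.

**Lemma 5.1** ([11, 16], [13, Theorem III.5.24]). *We have $\operatorname{Ent}(\operatorname{Law}(X)|\mathbb W)\le\mathcal H(\mathbb X)$. If $\operatorname{Ent}(\mu|\mathbb W)<\infty$, equality holds for the canonical process $X^0=B+\int_0^\cdot b^0_r\,dr$ on $\Omega_\mu$, and every square-integrable martingale on $\Omega_\mu$ is a constant plus a stochastic integral with respect to $B$.*

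Let $\Psi:\mathcal X\to\mathbb R$ have a $c_\Psi$-Lipschitz gradient, and put $\Phi(\mathbb X)=\mathcal H(\mathbb X)+\mathbb E\Psi(X)$. Starting from $\mathbb X^{\tau,0}=(\Omega_\mu,X^0)$, we consider the scheme
$$\mathbb X^{\tau,k}\in\operatorname*{argmin}_{\mathbb Y\in\mathrm{FP}_2}\Big\{\Phi(\mathbb Y)+\frac1{2\tau}\mathcal{AW}_2^2(\mathbb Y,\mathbb X^{\tau,k-1})\Big\}. \tag{5.1}$$

Section 4 does not apply, because $\mathcal H$ is not geodesically convex. For example, take $d=1$ and the processes $B$ and $B-K\int_0^\cdot B_r\,dr$ with $K>2$. Reflecting the noise on $[0,1-2/K]$ is strictly cheaper than the synchronous coupling, so every midpoint has infinite entropy.

The limit of (5.1) will be the equation
$$db^u_t=\big(\partial_uX^u+\Pi\nabla\Psi(X^u)\big)_t\,dt+\Lambda^u_t\,dW^u_t,\qquad b^u_1=0,\qquad \Lambda^u=(\Lambda^u)^\top, \tag{5.2}$$
where $X^u=W^u+\int_0^\cdot b^u_r\,dr$. A *solution* is a curve $X\in H^1_{\rm loc}([0,\infty);L^2_{\rm ad}(\Omega_\mu))$ starting from $X^0$, with $\mathcal H(X^u)$ locally bounded, such that (5.2) holds for a.e. $u$ with a predictable, square-integrable $\Lambda^u$.

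**Theorem 5.2.** *Let $\operatorname{Ent}(\mu|\mathbb W)<\infty$, and assume one of the following:*

*(a) $\Psi=0$, and $d$ is arbitrary;*

*(b) $d=1$, and $\mu$ is the law of the solution to $dX_t=\beta(t,X)\,dt+dB_t$, $X_0=0$, where $\beta$ is progressive, uniformly Lipschitz for the supremum norm, and $\beta(\cdot,0)$ is bounded.*

*Then (5.2) has a unique solution. For every $U>0$ and all small $\tau$, the scheme (5.1) admits minimizers for all $k\tau\le U$. For every choice of minimizers,*
$$\lim_{\tau\to0}\ \max_{k\tau\le U}\mathcal{AW}_2(\mathbb X^{\tau,k},\mathbb X^{k\tau})=0 .$$

*In case (a), $\mathcal H(\mathbb X^u)\le e^{-\pi^2u/2}\operatorname{Ent}(\mu|\mathbb W)$. In case (b), if $\Psi$ is $\lambda$-convex with $\lambda>-\pi^2/4$, then*
$$\mathcal{AW}_2(\mathbb X^u,\mathbb X^\nu)\le Ce^{-(\lambda+\pi^2/4)u},$$
*where $\mathbb X^\nu$ is the canonical process of the Gibbs measure $\nu\propto e^{-\Psi}\mathbb W$.*

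The proof is given in Section 7.

**Remark 5.3.** (i) In case (a), write $X^u_t=x^u(t)+\int_0^ta^u_s(t)\,dB_s$. We will see that (5.2) decouples. The mean $x$ solves the heat equation with $x(0)=0$ and $\partial_tx(1)=0$. For a.e. $(s,\omega)$, the matrix-valued function $a=a_s$ solves
$$\partial_ua=\partial_t^2a\ \text{ on }(s,1),\qquad\partial_ta(1)=0,\qquad a(s)\in O(d),\qquad\partial_ta(s)\,a(s)^\top\text{ symmetric}. \tag{5.3}$$
This is a heat flow with a free boundary on the orthogonal group, and $dW^u_s=a^u_s(s)\,dB_s$.

(ii) The rotation is really present when $d\ge2$. Take $b^0=JB$ with $J\ne0$ antisymmetric. Keeping $a(s)=\mathrm{Id}$ would make $\partial_ta(s)$ a nonzero multiple of $J$, which (5.3) forbids.

(iii) The rate in (a) is attained for $b^0_t=\cos(\pi t/2)$.

## 6 Proof of Theorem 3.3

Let $w_j$, $j\ge1$, be smooth fields approximating $v$, and put $w_0=0$. We fix:

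- a countable dense set $Q\subset[0,1]$ containing $0$ and $1$;
- finite sets $D_n\subset I$ increasing to a dense set $D$, which contains $\max I$ and all times occurring in the $w_j$;
- finite-dimensional subspaces $\mathcal X_n\subset\mathcal X$, increasing to a dense subspace that contains all vectors occurring in the $w_j$.

Let $P_n$ be the projection onto $\mathcal X_n$. Below, $w$ is one of the $w_j$, and $n$ is large enough that $D_n$ and $\mathcal X_n$ contain its times and vectors.

**Step 1: Sampling trees.** Write $D_n=\{s_1<\dots<s_k\}$ and $s_0=*$. On a filtered space $\Omega$, let $K_i$ be a regular conditional probability representing $\mathbb E_{s_i}$. Start from an arbitrary root $\omega_\emptyset$. Given the points $\omega_\alpha$ with $\alpha\in\{1,\dots,n\}^i$, where $0\le i\le k$, draw the children $\omega_{\alpha1},\dots,\omega_{\alpha n}$ independently from $K_i(\omega_\alpha,\cdot)$.

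Give the set of leaves $A_n=\{1,\dots,n\}^{k+1}$ the uniform measure, and let its $\sigma$-field at time $s_i$ be generated by the first $i$ coordinates. Every point other than the root has law $\mathbb P$. If $g$ is $\mathcal F_{s_i}$-measurable, then almost surely $g(\omega_\alpha)$ equals the value of $g$ at the ancestor of $\alpha$ in generation $i$.

Given the first $i$ generations, the $n$ subtrees below a node of generation $i$ are i.i.d. By the tower property, the average of $f$ over the leaves of one subtree has conditional mean $K_if$, evaluated at that node. Write $\|\cdot\|_n$ for the $L^2$ norm over the sampling and a uniform leaf. Then
$$\big\|\mathbb E^{A_n}_s[f(\omega_\bullet)]-(\mathbb E_sf)(\omega_\bullet)\big\|_n\le n^{-1/2}\|f\|_{L^2},\qquad s\in D_n\cup\{*\}. \tag{6.1}$$

For a process $X$, put $x=(P_nX(\omega_\alpha))_{\alpha\in A_n}$. This is a random point of the Euclidean space $E_n=L^2(A_n;\mathcal X_n)$. We can evaluate $w$ at $x$, regarded as a random variable on $A_n$. Induction over the construction of the rules in $w$, using (6.1), gives
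$$\|w(u,x)-w(u,X)(\omega_\bullet)\|_n\le C_wn^{-1/2}, \tag{6.2}$$
with $C_w$ independent of $u$, $X$ and $n$.

**Step 2: A Euclidean continuity equation.** Apply Step 1 to $X^u$. Let $\rho^u$ be the law of the resulting point $x^u$, and put $\xi^u=(P_nv_u(\omega_\alpha))_\alpha$.

Let $\varphi(x)=\prod_\alpha\varphi_\alpha(x_\alpha)$, where each $\varphi_\alpha$ is a product of $C_b^\infty$ functions of single coordinates. Define $f_\alpha(Z)=\varphi_\alpha(P_nZ)$ at the leaves, and $f_\alpha=\prod_{l=1}^n\mathbb E_{s_i}f_{\alpha l}$ in generation $i\le k$. Integrating out the generations from last to first gives
$$\mathbb E\varphi(x^u)=F(\mathbb X^u),\qquad F=\mathbb Ef_\emptyset .$$
The same identity holds for $X^u+\varepsilon v_u$. Differentiating in $\varepsilon$ and using (3.1), we obtain
$$\int\varphi\,d\rho^b-\int\varphi\,d\rho^a=\int_a^b\mathbb E\big[\nabla\varphi(x^u)\cdot\xi^u\big]\,du .$$
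Thus $\rho^\bullet$ is weakly continuous. The identity extends to $\varphi\in C_c^\infty(E_n)$, because sums of products are dense for the $C^1$ norm.

The same integration shows that the joint law of $x^u$ and $(P_nw_j(u,X^u)(\omega_\alpha))_\alpha$ is weakly continuous in $u$. So the law of $(x^u,\xi^u)$ is measurable in $u$, and there is a Borel map $b$ with $b(u,x^u)=\mathbb E[\xi^u|x^u]$ for a.e. $u$. The pair $(\rho,b)$ satisfies the assumptions of Lemma 2.1. Let $z$ be the random curve that it provides. Jensen's inequality and (6.2) give
$$\|\partial_uz^u-w(u,z^u)\|_n\le\|v_u-w(u,X^u)\|+C_wn^{-1/2}\quad\text{for a.e. }u, \tag{6.3}$$
with $C_w=0$ for $w=0$.

**Step 3: Construction of $\Omega$.** Given $z$, draw for each $q\in Q$, independently, a tree $(\omega^q_\alpha)$ in $\Omega^q$ from its conditional law given $x^q=z^q$. Each of these trees has the law described in Step 1. Choose one independent uniform leaf $\alpha$, and let $\gamma_n$ be the law of $(\omega^q_\alpha)_{q\in Q}$. It is a coupling of the spaces $\Omega^q$.

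Let $s=s_i\in D_n$, let $f$ be bounded on $\Omega^q$, and let $g$ be a finite product of bounded $\mathcal F^{q'}_s$-measurable functions, $q'\in Q$. Given the trees, $g$ depends only on the first $i$ coordinates of $\alpha$. Hence (6.1) yields
$$\Big|\int(f-\mathbb E_sf)\,g\,d\gamma_n\Big|\le n^{-1/2}\|f\|_{L^2}\|g\|_\infty .$$
By Lemma A.2, a subsequential limit $\gamma$ makes $\Omega=\prod_{q\in Q}\Omega^q$ an extension of every $\Omega^q$. Write $Y^q$ for $X^q$ regarded on $\Omega$.

**Step 4: Identification of the velocity.** Let $a=q_0<\dots<q_r=b$ be points of $Q$ with mesh $\delta$. By (6.3) with $w=0$, the curve $z$ is $\frac12$-Hölder for $\|\cdot\|_n$, uniformly in $n$. The field $w$ is Lipschitz, also uniformly in $n$. Therefore
$$\Big\|z^b-z^a-\sum_i(q_{i+1}-q_i)w(q_i,z^{q_i})\Big\|_n\le\int_a^b\|v_u-w(u,X^u)\|\,du+C_w(n^{-1/2}+\delta^{1/2}).$$
By (6.2) and $P_nX^q\to X^q$, the left-hand side differs by $o(1)$ from the $L^2(\gamma_n)$ norm of
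$$X^b-X^a-\sum_i(q_{i+1}-q_i)w(q_i,X^{q_i}).$$
Each summand is a fixed square-integrable function of one coordinate. By Lemma A.2, this norm converges, and so
$$\Big\|Y^b-Y^a-\sum_i(q_{i+1}-q_i)w(q_i,Y^{q_i})\Big\|\le\int_a^b\|v_u-w(u,X^u)\|\,du+C_w\delta^{1/2}. \tag{6.4}$$

For $w=0$, this reads $\|Y^b-Y^a\|\le\int_a^b\|v_u\|du$. Since $Q$ can be chosen to contain any two given points, $\mathbb X^\bullet$ is continuous for $\mathcal{AW}_2$. Thus $Y$ extends to a curve in $H^1([0,1];L^2_{\rm ad}(\Omega))$ with $Y^u\sim X^u$ for every $u$. Finally, take $w=w_j$ in (6.4), and let first $\delta\to0$ and then $j\to\infty$. We obtain $Y^b-Y^a=\int_a^bv_u(Y^u)\,du$. ∎

## 7 Proof of Theorem 5.2

In this section, primes denote derivatives in $t$. We also use $\cdot$ and $|\cdot|$ for the inner products and norms of matrices and of $L^2([s,1])$.

**Step 1: Kernels.** Let $B$ be an $m$-dimensional Brownian motion of a filtered space. We call $X\in L^2_{\rm ad}$ *spanned by $B$* if
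$$X=x+\int_0^1a_s\,dB_s,$$
with $x\in\mathcal X$ and a predictable *kernel* $a_s\in L^2([s,1];\mathbb R^{d\times m})$. Then $\|X\|^2=|x|^2+\mathbb E\int_0^1|a_s|^2ds$. On $\Omega_\mu$, every process is spanned by $B$.

The orthogonal projection $p$ onto spanned processes commutes with integration in $t$, and maps martingales to continuous martingales. So if $X=W+\int_0^\cdot b_r\,dr$ is spanned, then so are $W$ and $b$.

By the stochastic Fubini theorem, a spanned process has finite entropy if and only if the following hold: $x\in H^1$ and $x(0)=0$; for a.e. $(s,\omega)$, $a_s\in H^1$ and $\sigma_s:=a_s(s)$ satisfies $\sigma_s\sigma_s^\top=\mathrm{Id}$; and
$$\mathcal H(X)=\tfrac12|x'|^2+\tfrac12\mathbb E\int_0^1|a_s'|^2ds \tag{7.1}$$
is finite. In that case $dW=\sigma\,dB$, and $b$ has kernel $a'$. If $g$ is spanned, with mean $\bar g$ and kernel $g_s$, then the equation $db=g\,dt+\Lambda\,dW$, $b_1=0$, is equivalent to
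$$x''=\bar g,\quad x'(1)=0,\qquad a_s''=g_s,\quad a_s'(1)=0,\quad a_s'(s)=\Lambda_s\sigma_s. \tag{7.2}$$
By Fubini's theorem, for a.e. $(s,\omega)$ the kernel of a solution of (5.2) lies in $H^1_{\rm loc}(L^2)\cap L^2_{\rm loc}(H^2)$, and hence is continuous in $u$ with values in $H^1$. For $\Psi=0$, equations (7.2) are those of Remark 5.3(i).

We record some one-dimensional facts. Put
$$\kappa^c_s=\sqrt c\tanh\big(\sqrt c\,(1-s)\big),\qquad\kappa=\kappa_s^{1/\tau},\qquad e(t)=\frac{\cosh((1-t)/\sqrt\tau)}{\cosh((1-s)/\sqrt\tau)}.$$
Direct minimization and the concavity of $\tanh$ give, for $f\in H^1([s,1])$ and $0\le\varepsilon\le1$,
$$|f'|^2+c|f|^2\ge\kappa^c_s|f(s)|^2,\qquad\kappa_s^{\varepsilon c}\ge\varepsilon\kappa_s^c. \tag{7.3}$$

Suppose that $a''=(a-a^-)/\tau+G$ and $a'(1)=0$, with $a^-\in H^1$. Put $\gamma=\tau^{-1}\int_s^1e\,a^-dt$. Then
$$a'(s)=\gamma-\kappa a(s)-\int_s^1e\,G\,dt,\qquad|\gamma-\kappa a^-(s)|\le\kappa\tau^{1/4}|(a^-)'|. \tag{7.4}$$
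The identity follows by integrating against $e$. For the inequality, note that $e/(\tau\kappa)$ is a probability density under which $t-s$ has mean at most $\sqrt\tau$, and that $|a^-(t)-a^-(s)|\le\sqrt{t-s}\,|(a^-)'|$.

**Step 2: The scheme decouples in case (a).** Suppose that $\mathbb X^{\tau,k-1}$ is represented by a process $X^{k-1}$ on an extension of $\Omega_\mu$, spanned by a finite-dimensional Brownian motion $\hat B$ whose first $d$ coordinates are $B$. Let $Y=W+\int_0^\cdot b_r\,dr$ be a competitor on a further extension.

We can enlarge $\hat B$ so that $W$ is spanned. To do so, take the coordinates of $W$ in turn. Let $R$ be the part of one coordinate orthogonal to $\hat B$, with $d[R]=r^2dt$. Adjoin to $\hat B$ the Brownian motion $\int\mathbf 1_{r>0}r^{-1}dR+\int\mathbf 1_{r=0}\,dB^*$, where $B^*$ is a new independent one.

Now $pY=W+\int_0^\cdot(pb)_r\,dr$ has no larger entropy than $Y$, and it is strictly closer to $X^{k-1}$ unless $Y=pY$. So only spanned competitors matter. By (7.1), the problem splits. The mean performs an implicit Euler step for the linear heat equation. For each $(s,\omega)$, the kernel must minimize
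$$\tfrac12|a'|^2+\tfrac1{2\tau}|a-a^{k-1}|^2\qquad\text{subject to }a(s)a(s)^\top=\mathrm{Id}.$$

For a given boundary value $\sigma=a(s)$, the minimum is a constant plus $\frac\kappa2|\sigma|^2-\gamma\cdot\sigma$, with $\gamma$ as in (7.4) for $a^-=a^{k-1}$. Since $|\sigma|^2=d$, we must maximize $\gamma\cdot\sigma$. This is the Procrustes problem familiar from Gaussian adapted transport [1, 14]. Its value is the sum of the singular values of $\gamma$, which does not change when zero columns are added. A maximizer can be selected measurably.

Thus (5.1) is solvable at every step. All its solutions are spanned, and their kernels are pointwise minimizers for a.e. $(s,\omega)$.

**Step 3: Convergence in case (a).** Fix $(s,\omega)$ with $M:=|(a^0)'|<\infty$. Comparison with $a^{k-1}$ gives
$$|(a^k)'|^2+\tau^{-1}|a^k-a^{k-1}|^2\le|(a^{k-1})'|^2\le M^2. \tag{7.5}$$

Suppose that $\varepsilon:=\tau^{1/4}M<1$. By (7.4), all $d$ singular values of $\gamma$ are at least $(1-\varepsilon)\kappa$. The maximizer is therefore unique, namely $\sigma^k=(\gamma\gamma^\top)^{-1/2}\gamma$. By induction, only the first $d$ columns of $a^k$ are nonzero. Moreover,
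$$(a^k)''=\frac{a^k-a^{k-1}}\tau,\qquad(a^k)'(1)=0,\qquad(a^k)'(s)=\Lambda^k\sigma^k,$$
where $\Lambda^k=(\gamma\gamma^\top)^{1/2}-\kappa\,\mathrm{Id}$ is symmetric and $\Lambda^k\ge-\varepsilon\kappa\,\mathrm{Id}$.

By (7.5), the piecewise affine interpolants in $u$ are bounded in $L^\infty(H^1)\cap H^1(L^2)$. Along a subsequence, they converge uniformly on $[0,U]\times[s,1]$, and so do the piecewise constant interpolants. The second $t$-derivatives of the latter converge weakly in $L^2$. Since $(a^k)'(t)=-\int_t^1(a^k)''$, the boundary conditions pass to the limit. So the limit solves (5.3).

For uniqueness, note that for $\sigma,\tilde\sigma\in O(d)$ and symmetric $\Lambda$,
$$\Lambda\sigma\cdot(\sigma-\tilde\sigma)=\tfrac12\Lambda(\sigma-\tilde\sigma)\cdot(\sigma-\tilde\sigma). \tag{7.6}$$
The difference $\delta$ of two solutions of (5.3) thus satisfies
$$\tfrac12\partial_u|\delta|^2\le-|\delta'|^2+\tfrac12(|\Lambda|+|\tilde\Lambda|)|\delta(s)|^2\le C_s(1+|\Lambda|^2+|\tilde\Lambda|^2)|\delta|^2 .$$
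Here we used $|\delta(s)|^2\le|\delta|^2/(1-s)+2|\delta||\delta'|$. Since $|\Lambda|\le|a''|$ is locally square-integrable in $u$, and likewise $|\tilde\Lambda|$, Gronwall's lemma gives $\delta=0$.

Hence the whole family converges as $\tau\to0$, and its limit is measurable in $(s,\omega)$. The bounds (7.5) are integrable, because $\mathbb E\int_0^1M^2ds\le2\mathcal H(X^0)$. So the limit is the kernel of a solution of (5.2), and this solution is unique.

For every $\tau$ and every choice of minimizers, (7.5) bounds the error $\max_{k\tau\le U}|a^k-a(k\tau)|$ by $2\sqrt U M$. When $\tau^{1/4}M<1$, the error is a function of $(\tau,s,a^0_s)$ alone, and it tends to zero. Dominated convergence, together with Lemma 2.2 for the mean, proves the convergence of the scheme.

For the decay, put $\Delta=a^k-a^{k-1}$. Integration by parts, (7.6) and (7.3) give
$$|(a^{k-1})'|^2-|(a^k)'|^2=|\Delta'|^2+\tfrac2\tau|\Delta|^2+\Lambda^k\Delta(s)\cdot\Delta(s)\ge(2-\varepsilon)\,\tau\,|(a^k)''|^2 .$$
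Since $(a^k)'(1)=0$, we have $|(a^k)''|^2\ge\frac{\pi^2}4|(a^k)'|^2$. In the limit, $|a'(u)|^2\le e^{-\pi^2u/2}M^2$. The mean satisfies the same estimate, and (7.1) completes case (a).

**Step 4: The equation in case (b).** Here $X^0$ is a strong solution, so $\Omega_\mu$ is the Wiener space of $B$. On $L^2_{\rm ad}(\Omega_\mu)$, define
$$J(A)=\tfrac12\|A'\|^2+\mathbb E\Psi(B+A),$$
with $J=\infty$ unless $A_0=0$ and $A'\in L^2_{\rm ad}$. This functional is lower semicontinuous and $(-c_\Psi)$-convex.

Testing with adapted variations shows that $\eta\in\partial J(A)$ if and only if $b=A'$ satisfies
$$b_t=-\mathbb E_t\int_t^1g_r\,dr,\qquad g=\Pi\nabla\Psi(B+A)-\eta .$$
Equivalently, $db=g\,dt+\Lambda\,dB$ and $b_1=0$. So the gradient flow of $J$ solves (5.2) with $W^u=B$.

Conversely, for any solution of (5.2), $\sigma^u_s$ is continuous in $u$ and takes values in $\{-1,1\}$. Hence $W^u=B$, and uniqueness follows from Lemma 2.2.

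Let $X^k=B+A^k$ be the implicit Euler scheme of $J$. It converges to the solution, and it satisfies the backward equation with
$$g^k=(X^k-X^{k-1})/\tau+\Pi\nabla\Psi(X^k)$$
and some $\Lambda^k$. It remains to show that $X^k$ is the only solution of (5.1).

**Step 5: A bound on $\Lambda^k$.** Let $k\tau\le U$, with $\tau\le1$ and $\tau c_\Psi<1/2$. Constants below do not depend on $k$ or $\tau$.

Fix $s<r$ and $E\in\mathcal F_s$. Let $\tilde B$ be obtained from $B$ by replacing its increments on $[s,r]$ with independent ones. Mark functionals of $\tilde B$ by tildes. Both backward equations remain valid in the joint filtration.

The process $D^k=\mathbf 1_E(A^k-\tilde A^k)$ vanishes on $[0,s]$, so it is adapted. Testing the difference of the two equations with $D^k$ gives
$$\|D^k\|\le\|D^{k-1}\|+\tau c_\Psi\big(\|D^k\|+\|\mathbf 1_E(B-\tilde B)\|\big).$$
By the Lipschitz property of $\beta$ and the inequalities of Gronwall and Doob, the estimate
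$$\|\mathbf 1_E(Z-\tilde Z)\|^2\le C(r-s)(1-s)\,\mathbb P(E) \tag{7.7}$$
holds for $Z=B$ and $Z=b^0$. By the recursion above, it also holds for $Z=X^k$, and hence for $Z=\nabla\Psi(X^k)$.

If $Z-\mathbb EZ=\int_0^1z_t\,dB_t$, then conditioning at time $r$ shows that the left-hand side of (7.7) is at least $2\,\mathbb E[\mathbf 1_E\int_s^r|z_t|^2dt]$. As $s$, $r$ and $E$ are arbitrary, we get $|z_t|^2\le C(1-t)$ a.e. Thus the kernel $G^k$ of $\Pi\nabla\Psi(X^k)$ and the kernel $(a^0)'$ of $b^0$ satisfy
$$|G^k_s|^2+|(a^0_s)'|^2\le C(1-s).$$

By (7.2), $(a^k)''=(a^k-a^{k-1})/\tau+G^k$, with $a^k(s)=1$ and $(a^k)'(1)=0$. Multiplying by $a^k-a^{k-1}$ gives
$$|(a^k)'|^2\le|(a^{k-1})'|^2+\tfrac\tau2|G^k|^2,$$
so $|(a^k)'|\le C$. We also have $|e|^2\le\tau\kappa$ and $1-s\le2\sqrt\tau\,\kappa$. Therefore (7.4) yields
$$|\Lambda^k_s|\le C\tau^{1/4}\kappa+|e|\,|G^k_s|\le C\tau^{1/4}\kappa .$$
In particular, $\Lambda^k_s\ge-\frac12\kappa_s^{1/\tau}$ for small $\tau$.

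**Step 6: Optimality.** Let $Y=W+\int_0^\cdot b_r\,dr$ be a competitor on any extension of $\Omega_\mu$. Put $Z=Y-X^k$, $N=W-B$ and $\zeta=b-b^k$. Since $W$ and $B$ are both Brownian motions, $d[B,N]=-\frac12d[N]$. Itô's formula for $b^kZ$ therefore gives
$$\mathcal H(Y)-\mathcal H(X^k)+\langle g^k,Z\rangle=\tfrac12\|\zeta\|^2+\tfrac12\mathbb E\int_0^1\Lambda^k\,d[N].$$
Itô's formula for $\kappa^c_tZ_t^2$, together with $\partial_t\kappa^c=(\kappa^c)^2-c$, gives
$$\|\zeta\|^2+c\|Z\|^2\ge\mathbb E\int_0^1\kappa^c\,d[N].$$
Take $c=1/(2\tau)$ and use (7.3). The value of $\Phi+\frac1{2\tau}\|\cdot-X^{k-1}\|^2$ at $Y$ then exceeds its value at $X^k$ by at least
$$\tfrac12\mathbb E\int_0^1\big(\Lambda^k+\tfrac12\kappa^{1/\tau}\big)\,d[N]+\Big(\frac1{4\tau}-\frac{c_\Psi}2\Big)\|Z\|^2 .$$
By Step 5, this is positive unless $Y=X^k$. Hence (5.1) coincides with the Euler scheme of $J$, and it converges.

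**Step 7: Convergence to equilibrium.** The covariance operator of $\mathbb W$ on $\mathcal X$ has norm $4/\pi^2$. For $\lambda>-\pi^2/4$, the measure $\nu$ is therefore well defined and has finite entropy. By Lemma 5.1, $\Phi\ge-\log\int e^{-\Psi}d\mathbb W$, with equality at $\mathbb X^\nu$.

Through its Brownian motion, $\Omega_\nu$ is an extension of the Wiener space $\Omega_\mu$. On $\Omega_\nu$, the functional $J$ is $(\lambda+\pi^2/4)$-convex by Poincaré's inequality, and $X^\nu-B$ is its minimizer. The curve $X^u-B$ is still a gradient flow of $J$ there, since the backward equation is preserved by extensions. The contraction in Lemma 2.2 concludes the proof. ∎

## A Appendix

### A.1 Gluing and compactness

Product filtrations are always augmented so as to satisfy the usual conditions.

**Lemma A.1.** *A sequence of successive extensions has a common extension. Countably many extensions of $\Omega$ have a common extension in which the copies of $\Omega$ coincide and the factors are conditionally independent given $\Omega$.*

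*Proof.* For the first claim, take the projective limit and use martingale convergence. For the second, it then suffices to treat two extensions $\Omega^1$ and $\Omega^2$. Take their conditionally independent product over $\Omega$.

Let $\xi$ be bounded on $\Omega^1$, and let $g_i$ be bounded and $\mathcal F^i_t$-measurable. Conditioning on $\Omega$ commutes with $\mathbb E_t$, so $\bar g_2=\mathbb E[g_2|\Omega]$ is $\mathcal F_t$-measurable. Hence
$$\mathbb E[\xi g_1g_2]=\mathbb E[\xi g_1\bar g_2]=\mathbb E[(\mathbb E^1_t\xi)g_1\bar g_2]=\mathbb E[(\mathbb E^1_t\xi)g_1g_2].$$
This is the extension property. It survives augmentation, by backward martingale convergence. ∎

**Lemma A.2.** *Let $\gamma_n$ be couplings of countably many filtered spaces $\Omega^q$. Along a subsequence, they converge to a coupling $\gamma$ in the following sense: integrals converge for finite products of bounded functions of single coordinates, and for inner products of two square-integrable functions of single coordinates.*

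*Let $D\subset I$ be dense, with $\max I\in D$. Suppose that $\int(f-\mathbb E_tf)\,g\,d\gamma_n\to0$ whenever $t\in D$, $f$ is bounded on some $\Omega^q$, and $g$ is a finite product of bounded $\mathcal F_t^{q'}$-measurable functions. Then $(\prod_q\Omega^q,\gamma)$ is an extension of every $\Omega^q$.*

*Proof.* Choose Polish topologies on the factors. The couplings are tight. Since the marginals are fixed, functions of single coordinates can be approximated in $L^2$ by bounded continuous ones, uniformly in $n$. This proves the first claim.

A monotone class argument then gives $\mathbb E^\gamma[f\,|\bigvee_{q'}\mathcal F^{q'}_t]=\mathbb E_tf$ for $t\in D$. Backward martingale convergence gives the same identity for the augmented filtration, at all times. ∎

### A.2 Proof of Lemma 2.4

Let $Q$ be the set of dyadic numbers in $[0,1]$. For each $n$, glue optimal couplings of consecutive points of level $n$, and attach the remaining spaces $\Omega^q$ independently. The resulting couplings $\gamma_n$ satisfy the hypothesis of Lemma A.2 with zero error.

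For dyadic $a<b$ and large $n$, the triangle inequality gives $\|X^b-X^a\|_{L^2(\gamma_n)}\le\int_a^b|\mathbb X'|\,du$. This passes to the limit. Extending by continuity, we obtain a curve $Y\in H^1([0,1];L^2_{\rm ad}(\Omega))$ with $Y^u\sim X^u$ and $\|\partial_uY^u\|\le|\mathbb X'|(u)$ a.e. The reverse inequality follows from the definition of $\mathcal{AW}_2$. ∎
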